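\documentclass{article}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\es}{\mathit{ES}}
\newcommand{\bp}{\mathit{BP}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\val}{\mathit{val}}
\newcommand{\prev}{\mathit{prev}}
\newcommand{\loss}{\mathit{loss}}
\newcommand{\gain}{\mathit{gain}}

\title{Possible and Necessary Bipartisan Set Winners with Three Voters\\(and an Optimal Gap with Five)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The bipartisan set of a tournament is the support of the equilibrium of the associated zero-sum game. Brill, Freeman, and Conitzer proved that possible and necessary bipartisan set winners of an incomplete tournament are hard to recognize. We show that three voters suffice, even if two of them report complete rankings and the third only leaves disjoint pairs of consecutive alternatives unordered. More generally, the two problems for the essential set are NP-complete and coNP-complete for every fixed number $n\ge3$ of voters, and easy for $n\le2$. The proof makes the equilibrium evaluate an arbitrary Boolean circuit. It also shows that membership in the bipartisan set of a complete tournament is P-complete, which answers a question of Brandt, Brill, and Harrenstein. Finally, for every odd $n\ge5$, hardness persists when the equilibrium probability of the designated alternative is either $0$ or exactly $1/3$ in every completion. This gap is optimal.
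\end{abstract}

\section{Introduction}

When the majority preferences of a group are cyclic, one can choose by means of a game. Two players each name an alternative, and the player whose alternative is preferred by a majority wins. The alternatives used in some equilibrium form the \emph{essential set} ($\es$) \citep{DuLa99}. With an odd number of voters the game is a \emph{tournament game}, its equilibrium is unique, and the essential set is called the \emph{bipartisan set} ($\bp$) \citep{LLL93,FiRy92}.

If the preferences are only partly known, one asks whether an alternative wins in some completion or in all of them. These are the \emph{possible} and \emph{necessary winner problems} \citep{KoLa05,XiCo11}. They are easy for many rules when the input is an incomplete majority graph \citep{ABF15}. In contrast, \citet{BFC16} showed that they are NP-complete and coNP-complete for $\es$ and, in their main result, for $\bp$. To our knowledge these are the strongest results known about the two problems. They give no bound on the number of voters needed for hardness. They also only separate probability zero from positive probability, so they leave room for algorithms that estimate the attainable probability up to a small additive error.

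We determine exactly how many voters are needed. Both problems are easy for at most two voters and hard for every fixed number $n\ge3$ (Theorem~\ref{thm:dichotomy}). Hardness holds when a single voter is undecided, and only about disjoint pairs of alternatives that are consecutive in her ranking. Hardness with a constant number of voters has been studied for other rules by \citet{DKNS01} and \citet{BBG19}. The case of three voters was settled recently for Kemeny's rule \citep{Pet26} and for nominee selection under the Schulze rule \citep{CRSS26}. Those papers do not treat equilibrium-based rules.

Our proof shows that the equilibrium of a three-voter profile can evaluate any Boolean circuit, with one undecided pair per input (Theorem~\ref{thm:three}). This has a consequence for complete information as well. \citet{BrFi08} showed that membership in the essential set is P-complete when ties are allowed, and \citet{BBH16} list P-hardness for tournaments as an open problem. We prove it, already for three voters (Theorem~\ref{thm:P}). The construction borrows two ingredients from \citet{BFC16}: a pair of alternatives with an open edge represents a variable, and nested three-cycles produce geometrically decreasing probabilities. They use the nested cycles to make one probability very small. We place gates at all levels of the nesting and connect them by local exchanges in the rankings.

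We then turn to approximation. An alternative that does not beat all others has equilibrium probability at most $1/3$. We show that it is NP-hard to tell whether an alternative has probability exactly $1/3$ in some completion or probability $0$ in all of them (Theorem~\ref{thm:gap}). Hence the additive error $1/6$, which is trivial to achieve, cannot be improved unless $\mathrm{P}=\mathrm{NP}$. This holds for incomplete tournament games in the sense of \citet{BFC16}, and for every odd number $n\ge5$ of voters. We do not know whether it holds for three voters.

\section{Examples}

Consider three voters and seven alternatives. Rankings are written from best to worst, and voter 3 has not decided between $x^1$ and $x^0$.
\[
\begin{array}{ll}
\text{voter 1:}& a,\ y^0,\ x^1,\ y^1,\ x^0,\ b,\ z\\
\text{voter 2:}& z,\ x^0,\ x^1,\ b,\ a,\ y^1,\ y^0\\
\text{voter 3:}& b,\ y^1,\ y^0,\ z,\ a,\ \{x^1,x^0\}
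\end{array}
\]
If she prefers $x^1$, the equilibrium is $\frac19(3x^1+3b+a+y^0+z)$. If she prefers $x^0$, it is $\frac19(3x^0+3b+a+y^1+z)$. So the superscript of $y$ is the negation of the superscript of $x$.

The reason is that voter 1 has exchanged $y^1$ and $x^1$. In the first completion, this exchange lowers the payoff of $y^1$ from $\frac19$ to $-\frac59$. As the game is zero-sum, it also has an effect in the opposite direction: in the second completion, it raises the payoff of $x^1$ from $-\frac39$ to $-\frac19$. This payoff stays negative because $y^1$ has less probability than $x^0$. Information can therefore be passed from large probabilities to small ones without disturbing its source.

\section{Preliminaries}

\subsection{Games and Equilibria}

A \emph{weak tournament game} on a finite set of alternatives is given by payoffs $m(x,y)=-m(y,x)\in\{-1,0,1\}$. We write $x\succ y$ if $m(x,y)=1$, and $U\succ V$ if this holds for all $x\in U$ and $y\in V$. It is a \emph{tournament game}, or \emph{tournament}, if $m(x,y)\ne0$ for all $x\ne y$.

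For a vector $p$, let $p(U)=\sum_{x\in U}p(x)$ and $u(x,p)=\sum_y m(x,y)p(y)$. An \emph{equilibrium vector} is a nonzero vector $p\ge0$ with $u(x,p)\le0$ for all $x$. It is an \emph{equilibrium} if its entries sum to one. Since $\sum_xp(x)u(x,p)=0$, an equilibrium vector has $u(x,p)=0$ for all $x$ in its support $\supp(p)$. The essential set is the union of the supports of all equilibria. It can be computed in polynomial time \citep{BrFi08}. A tournament $T$ has exactly one equilibrium $p_T$ \citep{LLL93,FiRy92}, and $\bp(T)=\es(T)=\supp(p_T)$. We use the following standard certificate.

\begin{lemma}\label{lem:cert}
If $p$ is an equilibrium vector with $u(x,p)<0$ for all $x\notin\supp(p)$, then the essential set is $\supp(p)$.
\end{lemma}

\begin{proof}
Every equilibrium $q$ satisfies $\sum_xq(x)u(x,p)=-\sum_yp(y)u(y,q)\ge0$. Hence $\supp(q)\subseteq\supp(p)$.
\end{proof}

\subsection{Incomplete Profiles}

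A \emph{profile} assigns a ranking of the alternatives to each of $n$ voters. The \emph{margin} of $x$ over $y$ is the number of voters who rank $x$ above $y$ minus the number who rank $y$ above $x$. We identify a profile with the game in which $m(x,y)$ is the sign of this margin. An \emph{incomplete profile} assigns a strict partial order to each voter, and a \emph{completion} extends each of these to a ranking.

\begin{definition}
An incomplete profile $R$ is \emph{almost complete with $k$ open pairs} if all voters but one have a ranking, and the remaining voter has a ranking except that $k$ disjoint pairs of consecutive alternatives are unordered. We index its completions $R^\alpha$ by $\alpha\in\{0,1\}^k$, with one bit for each open pair.
\end{definition}

For odd $n$, the games $R^\alpha$ are precisely the completions of a tournament with at most $k$ unspecified edges. Our hardness results for odd $n$ therefore apply to the incomplete tournament games of \citet{BFC16}.

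We will use a classical way to add edges with two voters \citep{ErMo64,BBG19}. Partition the alternatives into \emph{groups} and choose two rankings of each group. Two voters list the groups in opposite orders, one using the first ranking of each group and the other the second. Together they contribute $2$ to the margin of $x$ over $y$ if $x$ and $y$ lie in the same group and both of its rankings put $x$ above $y$. On all other pairs they cancel. In particular, suppose both rankings of a group $U\cup V$ put $U$ above $V$, and they are opposite within $U$ and within $V$. Then the group contributes exactly the edges from $U$ to $V$. We denote such a group by $U\Rightarrow V$. Alternatives that are not mentioned form groups of their own.

\subsection{Computational Problems}

Both problems take an incomplete profile $R$ and an alternative $d$ as input.
\begin{itemize}
\item \textbf{Possible Winner:} Does $d$ belong to the essential set of some completion of $R$?
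\item \textbf{Necessary Winner:} Does $d$ belong to the essential set of every completion of $R$?
\end{itemize}

We reduce from problems about Boolean circuits. A circuit is a topologically ordered list of gates of fan-in at most two, the last of which is the output. In logarithmic space it can be rewritten, with the same inputs, to use only binary NAND gates or only binary NOR gates. Deciding whether a circuit accepts some input is NP-complete, and deciding whether it accepts all inputs is coNP-complete. Deciding whether it accepts a given input is P-complete under logarithmic-space reductions \citep{Lad75}.

\begin{definition}
Let $\varphi$ be a circuit with $k$ inputs. An \emph{$n$-voter simulation} of $\varphi$ consists of an almost complete $n$-voter profile $R$ with $k$ open pairs and an alternative $d$ such that, for all $\alpha\in\{0,1\}^k$,
\[ d\in\es(R^\alpha)\quad\Longleftrightarrow\quad\varphi(\alpha)=1. \]
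\end{definition}

In all our constructions, the nonzero margins have the same absolute value. The results thus hold equally for \emph{maximal lotteries}, where the payoffs are the margins themselves.

\section{Weak Tournament Games}

We begin with two and four voters, where majority ties are available.

\begin{proposition}\label{prop:two}
For at most two voters, the possible and necessary winner problems can be solved in polynomial time.
\end{proposition}

\begin{proof}
In any completion, $x\succ y$ holds if and only if all voters rank $x$ above $y$. This relation is transitive, so every beaten alternative is beaten by an unbeaten one. Lemma~\ref{lem:cert}, applied to the uniform distribution on the unbeaten alternatives, shows that these form the essential set.

Each voter has a completion in which only those alternatives precede $d$ that must do so. Hence $d$ is a possible winner if and only if no $x$ is above $d$ in every partial order. Similarly, $d$ is a necessary winner if and only if every $x\ne d$ is below $d$ in some partial order.
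\end{proof}

For four voters we use the folklore correspondence between NOR circuits and kernels of acyclic graphs. As in \citet{DKNS01}, we subdivide edges to reduce the number of voters.

\begin{theorem}\label{thm:four}
A four-voter simulation of a given circuit can be computed in logarithmic space.
\end{theorem}

\begin{proof}
Let $\varphi$ consist of NOR gates. Every input and every gate is an alternative, and $d$ is the output gate. For each wire, say from $h$ into $g$, add four alternatives and the path
\[ h\succ s_1\succ s_2\succ s_3\succ s_4\succ g. \]
For each input $x_i$ add an alternative $x_i'$, with $x_i'\succ x_i$ if $\alpha_i=0$. All other pairs are tied.

This graph is acyclic. Let $v_1,v_2,\dots$ be a topological order, and call a vertex \emph{active} if no active vertex beats it. Then $x_i$ is active if and only if $\alpha_i=1$, and on each path $s_4$ is active if and only if $h$ is. By induction, a gate is active if and only if it evaluates to $1$. Put $p(v_j)=2^{-j}$ if $v_j$ is active and $p(v_j)=0$ otherwise. Active vertices are tied with each other, so they have payoff zero. An inactive $v_j$ has payoff at most $-2^{-(j-1)}+\sum_{l>j}2^{-l}<0$. By Lemma~\ref{lem:cert}, the essential set consists of the active vertices.

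It remains to find the voters. Voters 1 and 2 have a group $\{h\}\Rightarrow V_h$ for each input or gate $h$, where $V_h$ contains the vertices $s_1$ of the wires leaving $h$. For each wire they also have a group ranked $s_2,s_3,s_4$ by both.

Voters 3 and 4 have one group for each gate $g$. If the two wires into $g$ have vertices $s_1,\dots,s_4$ and $t_1,\dots,t_4$, its rankings are
\[ s_1,\ s_4,\ s_2,\ t_4,\ g,\ t_1,\ t_2\qquad\text{and}\qquad t_1,\ t_4,\ t_2,\ s_4,\ g,\ s_1,\ s_2. \]
They agree exactly on $(s_1,s_2)$, $(s_4,s_2)$, $(s_4,g)$, and the same three pairs for $t$. The edge $(s_4,s_2)$ cancels the unwanted edge $(s_2,s_4)$ of voters 1 and 2. Finally, voters 3 and 4 have the groups $\{x_i',x_i\}$. Voter 3 ranks $x_i'$ first, and voter 4 leaves the pair open. Her two choices give the edge $x_i'\succ x_i$ and a tie, respectively. The completions thus induce the graphs described above.
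\end{proof}

\section{Tournament Games}\label{sec:tournaments}

With three voters there are no ties, so every gate interacts with every other gate. Circuits can be simulated all the same.

\begin{theorem}\label{thm:three}
A three-voter simulation of a given circuit can be computed in logarithmic space.
\end{theorem}

The proof is in Appendix~\ref{app:three}. It starts from nested three-cycles, whose probabilities drop by a factor of three from each level to the next. This tournament is induced by three voters, one of whom may list the levels in \emph{any} order. We use this freedom to make the two ends of each wire consecutive in some ranking, and then connect them as in the example.

\begin{theorem}\label{thm:dichotomy}
Fix the number $n$ of voters. For $n\le2$, the possible and necessary winner problems are in~P. For $n\ge3$, they are NP-complete and coNP-complete, respectively, even for almost complete profiles.
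\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:two}. A completion serves as a certificate for membership in NP and coNP. Adding two voters with opposite rankings changes no margin, so Theorems~\ref{thm:four} and~\ref{thm:three} provide $n$-voter simulations for all $n\ge3$. In a simulation of $\varphi$, the alternative $d$ is a possible winner if and only if $\varphi$ accepts some input, and a necessary winner if and only if $\varphi$ accepts all inputs.
\end{proof}

\begin{theorem}\label{thm:P}
Deciding whether an alternative belongs to the bipartisan set of a tournament is P-complete, even if the tournament is given by the rankings of three voters.
\end{theorem}

\begin{proof}
The problem is in P. Given a circuit $\varphi$ and an input $\alpha$, compute a three-voter simulation $(R,d)$ and output $R^\alpha$ and $d$.
\end{proof}

With $k$ open pairs, one can simply try all $2^k$ completions. Improving on this is exactly as hard as improving on exhaustive search for circuits.

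\begin{proposition}\label{prop:time}
Fix $n\ge3$ and $c>1$. The possible winner problem for almost complete $n$-voter profiles with $k$ open pairs can be solved in time $c^k$ times a polynomial in the input size if and only if the same is true for satisfiability of circuits with $k$ inputs. The same holds for the necessary winner problem.
\end{proposition}

\begin{proof}
A simulation has one open pair per input. Conversely, the polynomial-time test for $d\in\es(R^\alpha)$ can be converted in polynomial time into a circuit with input $\alpha$. For necessary winners, negate the circuits.
\end{proof}

In particular, any $c<2$ would contradict the Strong Exponential Time Hypothesis \citep{ImPa01}.

\section{Equilibrium Probabilities}\label{sec:gap}

A designer who chooses the completion may care about how often $d$ is played. The following bound is known \citep[see][]{FiRy95}; we include the short proof.

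\begin{lemma}\label{lem:third}
In a tournament $T$, we have $p_T(d)=1$ if $d$ beats all other alternatives, and $p_T(d)\le\frac13$ otherwise.
\end{lemma}

\begin{proof}
Let $p=p_T$. The pure strategy $d$ is an equilibrium if and only if $d$ beats all other alternatives, so assume $0<p(d)<1$. Let $D$ and $\overline D$ be the sets of alternatives that $d$ beats and loses to, respectively. From $u(d,p)=0$ we get $p(D)=p(\overline D)=(1-p(d))/2>0$. Since the terms within $\overline D$ cancel,
\[ 0=\sum_{x\in\overline D}p(x)u(x,p)\ \ge\ p(\overline D)\bigl(p(d)-p(D)\bigr). \]
Hence $p(d)\le(1-p(d))/2$.
\end{proof}

A circuit can switch the probability between the two ends of the interval $[0,\frac13]$.

\begin{theorem}\label{thm:gap}
Fix an odd $n\ge5$. Given a circuit $\varphi$ with $k$ inputs, one can compute in logarithmic space an almost complete $n$-voter profile $R$ with $k$ open pairs and an alternative $d$ such that, for all $\alpha\in\{0,1\}^k$,
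\[ p_{R^\alpha}(d)=\begin{cases}\frac13&\text{if }\varphi(\alpha)=1,\\[2pt] 0&\text{if }\varphi(\alpha)=0.\end{cases} \]
\end{theorem}

The proof is in Appendix~\ref{app:gap}. The output of the three-voter simulation has exponentially small probability, and we magnify it by adding pairs of alternatives. The two members of a pair get equal probability and have opposite effects on every earlier alternative, so they do not disturb the circuit.

\begin{corollary}\label{cor:approx}
Consider incomplete tournaments, or incomplete profiles with a fixed odd number $n\ge5$ of voters. The maximum of $p_T(d)$ over all completions $T$ can be approximated in polynomial time with additive error $\frac16$. Approximating it with any smaller additive error is NP-hard. The same holds for the minimum.
\end{corollary}

\begin{proof}
One can decide in polynomial time whether $d$ beats all other alternatives in some completion, and whether it does so in every completion. This is immediate for incomplete tournaments and was shown by \citet{KoLa05} for profiles. By Lemma~\ref{lem:third}, we thus learn whether the maximum (or minimum) is $1$ or lies in $[0,\frac13]$. In the latter case we output $\frac16$. A smaller error would distinguish $0$ from $\frac13$. By Theorem~\ref{thm:gap}, it would decide whether a circuit accepts some input (or all inputs).
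\end{proof}

\section{Conclusion}

Possible and necessary winners for the essential and bipartisan sets become hard at exactly three voters, and the equilibrium of a three-voter profile can carry out any polynomial-time computation. For odd electorates of size at least five, no nontrivial additive approximation of the attainable probability is possible unless $\mathrm{P}=\mathrm{NP}$.

The case $n=3$ of Theorem~\ref{thm:gap} remains open. Our proof uses two additional voters to reverse a few complete bipartite sets of edges, and we do not know whether they can be avoided.

\appendix

\section{Omitted Proofs from Section~\ref{sec:tournaments}}\label{app:three}

We rewrite the circuit as a network of \emph{cells}, define three rankings of the cells, and then replace each cell by at most three alternatives.

\subsection{Levels, Cells, and Links}

Let $\varphi$ consist of NAND gates. We first turn it into a program with one register for each input, one for each gate, and one spare register. The $i$th input register initially contains $\alpha_i$, and all other registers contain $0$. An \emph{instruction} $(r,s)$, for distinct registers $r$ and $s$, performs the assignment $s:=\lnot r\lor s$. For each gate $s=\mathrm{NAND}(r,r')$ in turn, the program executes $(r,s)$ and $(r',s)$. This leaves the value of the gate in its register. The program ends with an instruction $(r,s)$ in which $r$ is the register of the output gate and $s$ is the spare register.

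Next we create \emph{levels}, numbered $1,\dots,K$ in order of creation. First, every register gets an \emph{initial} level. Then every instruction $(r,s)$, in turn, gets a \emph{source} level belonging to $r$, followed by a \emph{target} level belonging to $s$. If $t$ is not initial, let $\prev(t)$ be the last level before $t$ that belongs to the same register.

There are two cells $a_t,b_t$ for each level $t$, and one further cell $z$. If $t$ is the initial level of the $i$th input register, we call $a_t$ the $i$th \emph{input cell}. The cells are connected by \emph{links} of three colors:
\[
\begin{array}{lll}
\text{color 1:}& a_{\prev(t)}\to b_t&\text{for every non-initial level }t,\\
\text{color 2:}& b_t\to a_t&\text{for every non-initial level }t,\\
\text{color 3:}& a_{t-1}\to a_t&\text{for every target level }t.
\end{array}
\]
The links form an acyclic graph without parallel edges. Every cell has at most two predecessors and is incident to at most one link of each color. An input cell has no predecessor and is not incident to links of color 2 or 3.

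The $i$th input cell has \emph{value} $\alpha_i$. Any other cell $g$ has value $\val(g)=1$ if it has a predecessor of value $0$, and $\val(g)=0$ otherwise. For non-initial $t$ this gives $\val(b_t)=\lnot\val(a_{\prev(t)})$, and therefore
\[
\val(a_t)=\begin{cases}\val(a_{\prev(t)})&\text{if $t$ is a source level,}\\ \lnot\val(a_{t-1})\lor\val(a_{\prev(t)})&\text{if $t$ is a target level.}\end{cases}
\]
So the cells $a_t$ record the successive contents of the registers. In particular,
\begin{equation}\label{eq:out}
\val(a_{K-1})=\varphi(\alpha).
\end{equation}

\subsection{Rankings of the Cells}

Let $\pi_1,\dots,\pi_K$ list the levels register by register, with the levels of each register in decreasing order. The three voters rank the cells as follows.
\[
\begin{array}{ll}
\text{voter 1:}& a_{\pi_1},\,b_{\pi_1},\ a_{\pi_2},\,b_{\pi_2},\ \dots,\ a_{\pi_K},\,b_{\pi_K},\ z\\
\text{voter 2:}& z,\ a_{\pi_K},\,b_{\pi_K},\ \dots,\ a_{\pi_2},\,b_{\pi_2},\ a_{\pi_1},\,b_{\pi_1}\\
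\text{voter 3:}& b_1,\,b_2,\,\dots,\,b_K,\ z,\ a_K,\,\dots,\,a_2,\,a_1
\end{array}
\]
Define weights $w(a_t)=w(b_t)=3^{K-t}$ and $w(z)=1$. They sum to $3^K$.

\begin{lemma}\label{lem:cells}
In this profile, all margins between distinct cells are $\pm1$, and $u(g,w)=0$ for every cell $g$. If $h\to g$ is a link of color $i$, then $g\succ h$, and voter $i$ ranks $g$ immediately above $h$.
\end{lemma}

\begin{proof}
Voters 1 and 2 rank $a_t$ above $b_t$, against voter 3. On all other pairs they disagree, and voter 3 decides. Let $I_t$ consist of $z$ and the cells of the levels after $t$. Then $a_t\succ b_t\succ I_t\succ a_t$, and
\[ w(I_t)=1+2(1+3+\dots+3^{K-t-1})=3^{K-t}. \]
In the payoff of $a_t$ or $b_t$, the two cells of each earlier level cancel, and $I_t$ cancels the other cell of level $t$. In the payoff of $z$, the two cells of each level cancel. The claims about links can be read off the rankings; for color 1, note that $t$ immediately precedes $\prev(t)$ in $\pi$.
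\end{proof}

Up to renaming, this majority tournament is the nested tournament $B_K$ of \citet{BFC16}.

\subsection{Construction of the Profile $R_\varphi$}

An input cell $g$ contains two alternatives $g^0$ and $g^1$. Voter 1 ranks $g^1$ first, voter 2 ranks $g^0$ first, and voter 3 leaves the pair open. In the completion indexed by $\alpha$, she ranks $g^{\alpha_i}$ first in the $i$th input cell.

Any other cell $g$, with predecessors $h_1,\dots,h_\ell$ where $0\le\ell\le2$, contains the alternatives $g^0,\dots,g^\ell$. We say that $g^j$ is \emph{attached} to the link $h_j\to g$. Every voter uses the order $g^1,\dots,g^\ell,g^0$, with one exception: if $h_j\to g$ has color $i$, then voter $i$ moves $g^j$ to the end of this order.

For every cell $g$, let $X(g)$ be the set of its alternatives other than $g^0$.

Replace each cell in the three rankings by its alternatives, in the orders just given. Now consider a link $h_j\to g$ of color $i$. Voter $i$ ranks $g^j$ last within $g$. She ranks $X(h_j)$ above $h_j^0$, because $h_j$ has no incoming link of color $i$, and because $i=1$ if $h_j$ is an input cell. By Lemma~\ref{lem:cells}, her ranking thus contains the consecutive segment $g^j,X(h_j)$. \emph{Replace this segment by $X(h_j),g^j$.} Links of the same color share no cell, so we can do this for all links independently. The result is $R_\varphi$. It is almost complete, since the exchanges of voter 3 do not involve input cells.

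In every completion $R_\varphi^\alpha$, all margins between distinct alternatives are $\pm1$, and the majority relation is as follows.
\begin{enumerate}
\item[(a)] In the $i$th input cell, $g^{\alpha_i}$ beats the other alternative.
\item[(b)] In any other cell, the relation is the linear order $g^1,\dots,g^\ell,g^0$. Indeed, on each pair exactly one voter deviates from this order.
\item[(c)] Alternatives in different cells compare as their cells do, except that $X(h_j)\succ g^j$ for every link $h_j\to g$. Here the exchange has lowered the margin of $g^j$ from $1$ to $-1$.
\end{enumerate}

\subsection{Properties of $R_\varphi$}

Fix $\alpha$. We choose one \emph{active} alternative $g^*$ in each cell $g$. In the $i$th input cell it is $g^{\alpha_i}$. In any other cell it is $g^j$ for the least $j$ with $\val(h_j)=0$, or $g^0$ if there is no such $j$. In all cases,
\begin{equation}\label{eq:active}
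g^*\in X(g)\quad\Longleftrightarrow\quad\val(g)=1.
\end{equation}

\begin{lemma}\label{lem:eq}
Let $p(g^*)=w(g)$ for every cell $g$, and let $p$ be zero elsewhere. In $R_\varphi^\alpha$, we have $u(y,p)=0$ if $y$ is active and $u(y,p)<0$ otherwise.
\end{lemma}

\begin{proof}
Let $y$ lie in the cell $g$. Without the exceptions in (c), the other cells would contribute zero to the payoff of $y$, by Lemma~\ref{lem:cells}. Hence
\[ u(y,p)=w(g)\,m(y,g^*)-\loss(y)+\gain(y), \]
where the last two terms account for the exceptions:
\begin{itemize}
\item $\loss(y)=2w(h)$ if $y$ is attached to a link $h\to g$ with $\val(h)=1$, and $\loss(y)=0$ otherwise.
\item If $y\in X(g)$, then $\gain(y)$ is the sum of $2w(f)$ over all links $g\to f$ whose attached alternative is active. Otherwise $\gain(y)=0$.
\end{itemize}
The alternative attached to $g\to f$ can only be active if $\val(g)=0$. Thus $\gain(y)=0$ whenever $\val(g)=1$.

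If $y$ is active, then $\loss(y)=0$ by the choice of $g^*$, and $\gain(y)=0$ by \eqref{eq:active}. So $u(y,p)=0$. Now let $y$ be inactive. Then $g$ is an input cell or has a predecessor, and we distinguish three cases.

\textbf{Case 1:} $g$ is not an input cell and $\loss(y)=0$. Either $y=g^0$, or $y=g^j$ with $\val(h_j)=0$ and $g^*=g^{j'}$ for some $1\le j'<j$. In both situations $g^*\in X(g)$, so $\val(g)=1$ and $\gain(y)=0$. Also $g^*\succ y$ by (b). Hence $u(y,p)=-w(g)<0$.

\textbf{Case 2:} $g=b_t$ and $\loss(y)>0$. The only predecessor of $g$ lies on an earlier level, so $\loss(y)\ge6w(g)$. Its only successor is $a_t$, so $\gain(y)\le2w(g)$. Hence $u(y,p)\le(1-6+2)\,w(g)<0$.

\textbf{Case 3:} $g=a_t$, and either $g$ is an input cell or $\loss(y)>0$. The possible successors of $g$ are the cell $b_{t'}$ with $\prev(t')=t$ and, if $t$ is a source level, the cell $a_{t+1}$. If both exist, the levels $t'$ and $t+1$ belong to different registers and are therefore distinct. It follows that
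\[ \gain(y)\le2\left(\tfrac13+\tfrac19\right)w(g)<w(g). \]
If $g$ is an input cell, then $m(y,g^*)=-1$ by (a). Otherwise $\loss(y)\ge2w(g)$, because every predecessor of $g$ has weight at least $w(g)$. Either way, $u(y,p)\le-w(g)+\gain(y)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Level $K-1$ is a source level, so $X(a_{K-1})$ consists of the single alternative $o=a_{K-1}^1$. By Lemmas~\ref{lem:cert} and~\ref{lem:eq}, we have $o\in\bp(R_\varphi^\alpha)$ if and only if $o$ is active. By \eqref{eq:out} and \eqref{eq:active}, this is equivalent to $\varphi(\alpha)=1$. So $(R_\varphi,o)$ is a simulation of $\varphi$. Writing it down only requires listing the levels by register and by number, and rearranging a bounded number of alternatives at each link. This can be done in logarithmic space.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:gap}}\label{app:gap}

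\subsection{Adding a Pair of Alternatives}

\begin{definition}
Let $T$ be a tournament on $V$ and let $S\subseteq V$. To \emph{add the pair $(a,b)$ around $S$} means to add two new alternatives with
\[ a\succ b,\qquad a\succ S\succ b,\qquad b\succ V\setminus S\succ a. \]
\end{definition}

\begin{lemma}\label{lem:pair}
Let $p$ be an equilibrium vector of $T$ and let $\theta=p(V\setminus S)-p(S)$. Let $T'$ arise from $T$ by adding $(a,b)$ around $S$.
\begin{enumerate}
\item[(i)] If $\theta>0$, then extending $p$ by $p(a)=p(b)=\theta$ gives an equilibrium vector of $T'$.
\item[(ii)] If $\theta<0$, then $b\notin\bp(T')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every old alternative beats exactly one of $a$ and $b$, so its payoff is unchanged. The payoffs of $a$ and $b$ are $\theta-\theta=0$ and $-\theta+\theta=0$.

(ii) Let $q=p_{T'}$ and suppose that $q(b)>0$. We have
\[ q(b)-q(a)=u(a,q)+u(b,q)\le0. \]
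So $q(a)>0$ as well. Both payoffs are then zero, which gives $q(a)=q(b)$. Moreover, $u(b,q)=0$ says that $q(V\setminus S)-q(S)=q(a)>0$. As $a$ and $b$ cancel in the payoff of every old alternative, the restriction of $q$ to $V$ is an equilibrium vector of $T$. By uniqueness it is a positive multiple of $p$, which contradicts $\theta<0$.
\end{proof}

\subsection{Construction of the Tournament $T_3$}

Apply the construction of Appendix~\ref{app:three} to the \emph{negated} circuit, and let $T_0=R_{\lnot\varphi}^\alpha$. Let $A$ be its set of alternatives and $o=a^1_{K-1}$ its output. Let $S'$ be the set of all alternatives in the cells $a_1,\dots,a_K$, and put $S=S'\setminus\{o\}$. We enlarge $T_0$ in three steps, none of which depends on $\alpha$.
\begin{enumerate}
\item For $j=1,\dots,K$ in turn, add a pair $(a'_j,b'_j)$ around $S$. Let $B$ be the set of these $2K$ alternatives, and call the resulting tournament $T_1$.
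\item Add three three-cycles $E=\{e_1,e_2,e_3\}$, $F=\{f_1,f_2,f_3\}$, and $Y=\{y_1,y_2,y_3\}$, with
\[ E\succ F,\qquad B\succ E\cup Y\succ A,\qquad A\succ F\succ B. \]
Let $y_i$ lose to $e_i$ and $f_i$ and beat the other four members of $E\cup F$. Call the result $T_2$.
\item Add a pair $(c,d)$ around $E\cup F$. Call the result $T_3$.
\end{enumerate}

\subsection{Properties of $T_3$}

Put $N=3^K\ge9$.

\begin{lemma}\label{lem:T1}
The tournament $T_1$ has an equilibrium vector $p$ with $p(A)=N$ and
\[ p(B)=\begin{cases}N-1&\text{if }\varphi(\alpha)=1,\\ 7(N-1)&\text{if }\varphi(\alpha)=0.\end{cases} \]
\end{lemma}

\begin{proof}
The equilibrium vector $p$ of $T_0$ from Lemma~\ref{lem:eq} has $p(A)=N$ and $p(S')=(N-1)/2$. Hence
\[ \theta:=p(A\setminus S)-p(S)=1+2p(o). \]
If $\varphi(\alpha)=1$, then $o$ is inactive and $\theta=1$. Otherwise $p(o)=w(a_{K-1})=3$ and $\theta=7$. Each new pair lies outside $S$. By Lemma~\ref{lem:pair}(i) and induction, both members of the $j$th pair therefore get weight $3^{j-1}\theta$. These weights sum to $(N-1)\theta$.
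\end{proof}

\begin{lemma}\label{lem:T3}
If $\varphi(\alpha)=0$, then $p_{T_3}(d)=0$. If $\varphi(\alpha)=1$, then $p_{T_3}(d)=\frac13$.
\end{lemma}

\begin{proof}
Let $p$ be the vector from Lemma~\ref{lem:T1}.

\textbf{Case 1:} $\varphi(\alpha)=0$. Put $\Delta=p(B)-p(A)=6N-7>0$. Extend $p$ by giving weight $\Delta/3$ to every member of $E\cup F$ and weight zero to $Y$. The payoffs in $A\cup B$ do not change, because $E$ and $F$ cancel. For the new alternatives,
\begin{align*}
u(e_i,p)&=p(A)-p(B)+\Delta=0,\\
u(f_i,p)&=p(B)-p(A)-\Delta=0,\\
u(y_i,p)&=p(A)-p(B)+(4-2)\Delta/3=-\Delta/3<0.
\end{align*}
So $p$ is an equilibrium vector of $T_2$. It satisfies
\[ p(A\cup B\cup Y)-p(E\cup F)=(8N-7)-(12N-14)<0, \]
and Lemma~\ref{lem:pair}(ii) yields $d\notin\bp(T_3)$.

\textbf{Case 2:} $\varphi(\alpha)=1$. Let $q$ be the equilibrium of the subtournament of $T_2$ on $A\cup B\cup Y$. Rotating $Y$ is an automorphism of this subtournament. By uniqueness, the three members of $Y$ thus have the same probability $\tau$.

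If $\tau=0$, then $q$ is the equilibrium of $T_1$ and hence a positive multiple of $p$. Since $p(A)>p(B)$, this would give $u(y_i,q)=q(A)-q(B)>0$, which is impossible. So $\tau>0$, and $u(y_i,q)=0$ implies $q(A)=q(B)$.

Extend $q$ by zero on $E\cup F$. Each member of $E\cup F$ beats one member of $Y$ and loses to the other two, so its payoff is $\pm(q(A)-q(B))-\tau=-\tau<0$. Thus $q$ is the equilibrium of $T_2$, and $q(E\cup F)=0$. Lemma~\ref{lem:pair}(i) now applies with $\theta=1$. It gives an equilibrium vector of $T_3$ of total weight $3$ in which $d$ has weight $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

By Lemma~\ref{lem:T3}, it suffices to induce $T_3$ with five voters. Larger odd $n$ are obtained by adding pairs of opposite rankings. The first three voters are
\[
\begin{array}{ll}
\text{voter 1:}& c,\ E,\ d,\ Y,\ A,\ F,\ \ a'_1,b'_1,\ \dots,\ a'_K,b'_K\\
\text{voter 2:}& a'_K,b'_K,\ \dots,\ a'_1,b'_1,\ \ Y,\ E,\ A,\ c,\ F,\ d\\
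\text{voter 3:}& F,\ d,\ \ b'_K,\dots,b'_1,\ \ A\setminus S',\ \ a'_1,\dots,a'_K,\ \ S',\ Y,\ c,\ E.
\end{array}
\]
Within each of $E$, $F$, and $Y$, they use the three cyclic rotations of one order. Within $A$, they use their orders from $R_{\lnot\varphi}$. This is possible for voter 3 because $S'$ is a final segment of her order in $R_{\lnot\varphi}$. Her open pairs lie in $S'$ and remain consecutive.

On $A$, these voters induce $T_0$. For $i<j$, voters 1 and 2 disagree on all comparisons between the $i$th and the $j$th pair in $B$, so voter 3 decides that $b'_j\succ\{a'_i,b'_i\}\succ a'_j$. All comparisons not yet covered appear in the following table. Each is supported by exactly two of the three voters.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
\text{dissenting voter}&\text{comparisons}\\\hline
1& B\succ E\cup Y,\quad Y\succ E,\quad A\cup B\cup Y\succ c,\quad F\succ d,\quad b'_j\succ A,\quad a'_j\succ S'\\
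2& F\succ B,\quad c\succ E,\quad d\succ A\cup B\cup Y,\quad A\setminus S'\succ a'_j\\
3& E\cup Y\succ A\cup F,\quad A\succ F,\quad c\succ F,\quad c\succ d,\quad E\succ d,\quad a'_j\succ b'_j
\end{array}
\]
This tournament differs from $T_3$ only on three families of edges. In $T_3$, the set $S$ beats every $b'_j$, the alternative $o$ beats every $a'_j$, and $e_i$ and $f_i$ beat $y_i$. Voters 4 and 5 reverse exactly these edges by means of the pairwise disjoint groups
\[ S\Rightarrow\{b'_1,\dots,b'_K\},\qquad\{o\}\Rightarrow\{a'_1,\dots,a'_K\},\qquad\{e_i,f_i\}\Rightarrow\{y_i\}\quad(i=1,2,3). \]
Each affected margin changes from $-1$ to $1$. The five voters therefore induce $T_3$ for every $\alpha$, with all margins $\pm1$. The profile is almost complete with $k$ open pairs, and it can be written down in logarithmic space. \qed

\end{document}
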